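\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Determination of the isospin-violating parton-to-pion fragmentation functions to all orders in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isospin forbids eleven of the seventeen independent combinations of parton-to-pion fragmentation functions. We express all eleven, to all orders in $\alpha_s$ and without new parameters, through the decays of long-lived hadrons, up to remainders that vanish in the isospin limit. Two relations used in global fits turn out to fail. Decays of the $\eta$ raise the $\pi^0$ momentum fractions of light partons by about $6$--$8\%$, and charmed mesons give $D_c^{\pi^+}-D_c^{\pi^-}$ a first moment of $0.66\pm0.02$ instead of zero.
\end{abstract}

\section{Introduction}

The fragmentation function (FF) $D_i^h(z,Q)$ counts the hadrons $h$ that take a fraction $z$ of the momentum of a parton $i$ at the scale $Q$. Data do not resolve all pion FFs, so global fits supplement them with symmetry relations. The NLO analysis of Refs.~\cite{src,dss14} imposes
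\begin{equation}
\label{eq:old}
D_i^{\pi^0}=\tfrac12\big(D_i^{\pi^+}+D_i^{\pi^-}\big),\qquad
D_{\bar u}^{\pi^+}=D_d^{\pi^+},\qquad
D_q^{\pi^+}=D_{\bar q}^{\pi^+}\quad(q=s,c,b).
\end{equation}
It also fits a constant $N_{d+\bar d}=D^{\pi^+}_{d+\bar d}/D^{\pi^+}_{u+\bar u}$, which comes out close to one.

Pion FFs have since been extracted at approximate \cite{bdssv,map} and full \cite{npcnnlo} NNLO accuracy, and some fits leave the light flavors unrelated \cite{haps}. Much of Eq.~(\ref{eq:old}) is still in use, however. The NPC analysis of neutral hadrons builds its $\pi^0$ FFs from the charged ones and finds isospin to work well \cite{npc0}. A recent review \cite{review} puts isospin breaking at the $1\%$ level and describes equal heavy quark and antiquark FFs as the usual input.

Here we replace these assumptions by a calculation. We obtain every isospin-forbidden combination in a form valid at any scale and perturbative order. We find that several are not suppressed by $m_d-m_u$ or $\alpha_{\rm em}$, and that the corrected $\pi^0$ relation, averaged over $u$ and $d$, has no error linear in $m_d-m_u$. This is not a new global fit: the six allowed combinations must still be taken from existing analyses. All numbers were evaluated by hand from published inputs.

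The tools are old. Decay convolutions go back to Field and Feynman \cite{ff}, and isospin relations for inclusive spectra to Refs.~\cite{lp,lsp}. Event generators contain the decays in question, and the $\pi^0$ excess from $\eta\to3\pi^0$ is familiar at low transverse momentum \cite{lowpt}. The closest work is that of Chen et al.\ \cite{chen}, who studied decay-induced violation of the $u\leftrightarrow d$ symmetry of light-flavor FFs. They estimated less than $5\%$ for pions from kaon decays and found no effect from isoscalar mesons. We agree for that symmetry, but these mesons do break the $\pi^0$ relation.

\section{Functional Form and Decay Kernels \label{sec:form}}

We consider unpolarized partons and neglect CP violation, so antiquark FFs follow from quark FFs. For $i=u,d,s,c,b,g$ we define
\begin{equation}
S_i=D_i^{\pi^+}+D_i^{\pi^-},\qquad
V_i=D_i^{\pi^+}-D_i^{\pi^-},\qquad
T_i=D_i^{\pi^0}-\tfrac12S_i .
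\end{equation}
Since $V_g=0$, these are seventeen functions. For quarks, $S_q=D^{\pi^+}_{q+\bar q}$.

Let ${\cal L}$ be the set of narrow hadrons whose decay products are counted. For ``prompt'' pions it consists of $\eta$, $\eta'$, $\omega$ and the narrow heavy-flavor hadrons, in particular the weakly decaying ones and the $D^*$. For ``conventional'' pions, in the terminology of Ref.~\cite{babar}, it also contains the $K_S$ and the hyperons. A pion with no ancestor in ${\cal L}$ is called primary, and its FFs are denoted by $\hat D_i^\pi$.

We make two standard assumptions.
\begin{itemize}
\item[(i)] Production and decay of $H\in{\cal L}$ factorize. The corrections, of relative order $\Gamma_H/M_H$, are counted as primary.
\item[(ii)] Isospin is an approximate symmetry of hadronization. That is, the production of primary hadrons can be expanded in $\alpha_{\rm em}$ and in $\epsilon=(m_d-m_u)/\Lambda$, with $\Lambda$ a hadronic scale.
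\end{itemize}
No symmetry is assumed for the decays. Our main result is
\begin{align}
T_i&=\sum_{H,\lambda}K^T_{H\lambda}\otimes D_i^{H\lambda}, && i=u,d,s,c,b,g,\label{eq:T}\\
V_j&=\sum_{H,\lambda}K^V_{H\lambda}\otimes D_j^{H\lambda}, && j=u+d,\,s,\,c,\,b,\label{eq:V}\\
S_d-S_u&=\sum_{H,\lambda}K^S_{H\lambda}\otimes\big(D_d^{H\lambda}-D_u^{H\lambda}\big),\label{eq:S}
\end{align}
where $(K\otimes D)(z)=\int_z^1 dy\,K(y)D(z/y)/y$. The remainders are $O(\epsilon,\alpha_{\rm em})$. For $T_u+T_d$, $T_s$, $T_c$, $T_b$ and $T_g$ they are only $O(\epsilon^2,\alpha_{\rm em})$.

Here $D_i^{H\lambda}$ is the inclusive FF of $H\in{\cal L}$ with light-front helicity $\lambda$. The kernel $K^\pi_{H\lambda}(y)$ is the number density, in the momentum fraction $y$, of pions that come from $H$ without passing through another member of ${\cal L}$. The kernels $K^{S,V,T}$ are formed from the $K^\pi$ as $S,V,T$ are from the $D^\pi$. They do not depend on the parton, the scale or the hard process.

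The derivation starts from the operator definition of the bare FF \cite{cs}, written as
\begin{equation}
D_i^h(z)={\rm Tr}\,[\rho_i\,{\cal N}_h(z)],\qquad
{\cal N}_h(z)=\int\!\frac{d^3p}{(2\pi)^32E}\,
\delta\Big(z-\frac{p\cdot v}{k\cdot v}\Big)\,a_h^\dagger(p)a_h(p).
\end{equation}
The density operator $\rho_i$ describes the states of momentum $k$ created by the parton field and its gauge link along the light-like vector $v$, averaged over color and helicity.

First we separate the decays. Each pion is either primary or has a unique last ancestor $H\in{\cal L}$, of momentum $P$ and mass $M$. In the latter case $z=\zeta y$ exactly, with $\zeta=P\cdot v/k\cdot v$ and $y=p\cdot v/P\cdot v$. In the rest frame of $H$ we take the polar axis opposite to the spatial part of $v$ and quantize the spin along it. Then
\begin{equation}
\label{eq:y}
y=(E+|\vec p\,|\cos\theta)/M .
\end{equation}
By (i), the pion yield is the contraction of a production matrix with a decay matrix in the helicities $\lambda,\lambda'$. Rotational invariance makes the decay matrix proportional to $e^{i(\lambda-\lambda')\phi}$. As $y$ does not involve the azimuth $\phi$, integrating over it leaves only $\lambda=\lambda'$, with a distribution in $y$ that is independent of $P$. The integral over the transverse momentum of $H$ then gives its collinear FF, so that
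\begin{equation}
\label{eq:split}
D_i^\pi=\hat D_i^\pi+\sum_{H,\lambda}K^\pi_{H\lambda}\otimes D_i^{H\lambda}.
\end{equation}
The same argument applies to an $H$ that itself comes from a heavier member of ${\cal L}$.

Next we renormalize. This is a convolution with a matrix in the parton index which is the same for all hadrons and hadron helicities. Convolutions commute and the decay kernels are finite. Hence Eq.~(\ref{eq:split}) holds for $\overline{\rm MS}$ FFs at every $Q$ and to all orders in $\alpha_s$.

We now apply isospin to the primary term at $\epsilon=\alpha_{\rm em}=0$. The gauge link carries no isospin. Thus $\rho_g,\rho_s,\rho_c,\rho_b$ and $\rho_u+\rho_d$ are tensors of rank 0, and $\rho_u-\rho_d$ has rank 1. On the pion side, ${\cal N}_{\pi^+}-{\cal N}_{\pi^-}$ has rank 1 and ${\cal N}_{\pi^0}-\frac12({\cal N}_{\pi^+}+{\cal N}_{\pi^-})$ has rank 2, while ${\cal N}_{\pi^+}+{\cal N}_{\pi^-}$ contains ranks 0 and 2. The trace of a product of tensors of different rank vanishes. Therefore $\hat T_i=\hat V_j=\hat S_d-\hat S_u=0$, and Eqs.~(\ref{eq:T})--(\ref{eq:S}) follow from Eq.~(\ref{eq:split}) and (ii).

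Finally, let $\alpha_{\rm em}=0$ and $\epsilon\ne0$. The rotation $e^{i\pi I_2}$ exchanges $u\leftrightarrow d$ and $\pi^+\leftrightarrow\pi^-$, preserves ${\cal N}_{\pi^0}$, and sends $\epsilon\to-\epsilon$. So $\hat T_u+\hat T_d$ and $\hat T_{s,c,b,g}$ are even in $\epsilon$ and have no linear term. This completes the derivation.

For a spinless parent the kernels are fixed by rest-frame energy spectra. Let $x=2E/M$ and $\mu=M_\pi^2/M^2$, and let $\varphi(x)$ be the normalized spectrum of one pion in a given channel. By Eq.~(\ref{eq:y}), $y$ is uniform between $y_\pm=\frac12(x\pm\sqrt{x^2-4\mu})$ at fixed $x$. With the notation $[f]_n=\int_0^1dy\,y^{n-1}f(y)$, the density of $y$ obeys
\begin{equation}
\label{eq:k}
k(y)=\int_{x>y+\mu/y}\frac{dx\,\varphi(x)}{\sqrt{x^2-4\mu}},\qquad
[k]_n=\frac1n\int dx\,\varphi(x)\,\frac{y_+^n-y_-^n}{y_+-y_-}.
\end{equation}
For $n=2,\dots,5$ the last fraction equals $x$, $x^2-\mu$, $x^3-2\mu x$ and $x^4-3\mu x^2+\mu^2$.

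In a three-body decay the recoiling pair has squared mass $sM^2$, with $s=1+\mu-x$. One has $\varphi\propto\sqrt{x^2-4\mu}\,\beta(s)w(s)$, where $\beta$ is the phase-space factor of the pair and $w$ is the Dalitz density averaged at fixed $s$. The square root cancels in Eq.~(\ref{eq:k}), leaving
\begin{equation}
k(y)\propto\int_{s_{\rm min}}^{s(y)}ds\,\beta(s)\,w(s),\qquad s(y)=(1-y)(1-\mu/y).
\end{equation}
For $\eta\to3\pi^0$ with constant $w$, and $\beta=\sqrt{1-4\mu_0/s}$, this gives
\begin{equation}
\label{eq:k000}
k_{000}(y)=\frac1\Phi\left[s\beta-2\mu_0\ln\frac{1+\beta}{1-\beta}\right]_{s=s(y)},\qquad 0.083<y<0.735,
\end{equation}
with normalization $\Phi=0.0712$. Here $\mu_0=0.0607$, and the value for charged pions is $\mu_\pm=0.0649$.

Omitting modes rarer than $10^{-3}$, the full $\eta$ kernel is
\begin{equation}
\label{eq:Keta}
K^T_\eta=3B_{000}\,k_{000}+B_{+-0}\,(k_0-k_+)-B_\gamma\,k_\gamma .
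\end{equation}
The $B$'s are the branching fractions to $3\pi^0$, $\pi^+\pi^-\pi^0$ and $\pi^+\pi^-\gamma$. The densities $k_0$ and $k_+$ refer to the $\pi^0$ and $\pi^+$ of the second mode, and $k_\gamma$ to the $\pi^+$ of the third.

\section{Data Selection \label{sec:data}}

Masses, branching fractions and multiplicities come from Ref.~\cite{pdg}. For the $\eta$ we use $B_{000}=0.3257(21)$, $B_{+-0}=0.2302(25)$ and $B_\gamma=0.0428(7)$. We also need the fractions $0.0835$ for $\omega\to\pi^0\gamma$, $0.0153$ for $\omega\to\pi^+\pi^-$, and $0.295$ for $\eta'\to\pi^+\pi^-\gamma$. The other $\omega$ and $\eta'$ modes with direct pions conserve isospin or are rarer than $1\%$. For $K_S\to\pi^+\pi^-$ and $\pi^0\pi^0$ the fractions are $0.692$ and $0.307$.

The $\eta\to3\pi^0$ Dalitz plot is taken to be flat. Its small measured slope leaves the mean of $x$ unchanged and alters the variance by about $1\%$. For $\eta\to\pi^+\pi^-\pi^0$ we use the {\sc Kloe} density \cite{kloe},
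\begin{equation}
1-1.095\,Y+0.145\,Y^2+0.081\,X^2+0.141\,Y^3-0.044\,X^2Y,
\end{equation}
where $X=\sqrt3(x_+-x_-)/(2q)$, $Y=3(x_0-2\sqrt{\mu_0})/(2q)-1$ and $q=1-\sqrt{\mu_0}-2\sqrt{\mu_\pm}$.

For $\eta\to\pi^+\pi^-\gamma$, let $tM_\eta^2$ be the squared dipion mass, $\vartheta$ the helicity angle and $\beta_t=\sqrt{1-4\mu_\pm/t}$. We take
\begin{equation}
\frac{d\Gamma}{dt\,d\cos\vartheta}\propto t\beta_t^3(1-t)^3
\left[\frac{1+aM_\eta^2t}{1-M_\eta^2t/M_\rho^2}\right]^2\sin^2\vartheta,\qquad
x=\frac{1+t+(1-t)\beta_t\cos\vartheta}{2},
\end{equation}
with $a=1.32\,{\rm GeV}^{-2}$ \cite{kloeg} and the $\rho$ pole for the pion form factor.

For numerical estimates we use the NLO pion \cite{src}, $\eta$ \cite{eta} and kaon \cite{kaon} sets that share the input scale $Q_0=1\,{\rm GeV}$. All have the form $D_i\propto z^{\alpha_i}(1-z)^{\beta_i}[1+\gamma_i(1-z)^{\delta_i}]$, normalized to $[D_i]_2=N_i$. The pion and $\eta$ parameters are listed in Tab.~\ref{tab:input}. For the $K^+$ we only need $N_{u+\bar u}=0.0663$ and $N_d=N_{\bar d}=0.0059$. Charm fragmentation fractions are taken from Ref.~\cite{frac}.

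\begin{table}[ht]
\begin{center}
\begin{tabular}{|llccccc|}
\hline\hline
hadron & flavor $i$ & $N_i$ & $\alpha_i$ & $\beta_i$ & $\gamma_i$ & $\delta_i$\\
\hline
$\pi^+$ & $u+\bar u$ & 0.387 & $-0.388$ & 0.910 & 7.15 & 3.96\\
$\pi^+$ & $s+\bar s$ & 0.273 & 1.449 & 3.286 & 49.95 & 8.67\\
$\pi^+$ & $g$ & 0.260 & 2.552 & 6.194 & 87.06 & 20.36\\
$\eta$ & $u+\bar u$, $d+\bar d$, $s+\bar s$ & 0.076 & 1.372 & 1.487 & 2000 & 34.03\\
$\eta$ & $g$ & 0.070 & 10.00 & 9.260 & 0 & 0\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{tab:input}Input FFs at $Q_0=1\,{\rm GeV}$, from Refs.~\cite{src,eta}.}
\end{table}

\section{Evaluation Procedure and Uncertainty Estimates \label{sec:unc}}

The two lowest moments of $K^T_\eta$ can be controlled without any Dalitz plot. Each $k$ has unit integral, so
\begin{equation}
[K^T_\eta]_1=3B_{000}-B_\gamma=0.934\pm0.006 .
\end{equation}
Energy conservation, together with Bose symmetry or charge conjugation, gives
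\begin{equation}
[k_{000}]_2=\tfrac13,\qquad [k_0-k_+]_2=\tfrac34\langle x_0\rangle-\tfrac12,\qquad [k_\gamma]_2=\tfrac14(1+\langle t\rangle).
\end{equation}
The kinematic limits are $2\sqrt{\mu_0}\le x_0\le1+\mu_0-4\mu_\pm$ and $4\mu_\pm\le t\le1$. For the measured branching fractions and any decay dynamics, they imply
\begin{equation}
\label{eq:bound}
0.27<[K^T_\eta]_2<0.34 .
\end{equation}

These numbers are large because they are ratios of widths, all of which vanish in the isospin limit. With the symmetric theory tuned to the average pion mass, the $\eta$ is stable. The widths to $3\pi$, $\pi^+\pi^-\gamma$ and $\gamma\gamma$ start at orders $\epsilon^2$, $\alpha_{\rm em}$ and $\alpha_{\rm em}^2$, respectively. If $\alpha_{\rm em}$ is removed first, $[K^T_\eta]_1$ tends to a positive constant. If $\epsilon$ is removed first, it tends to approximately $-1$. The measured pion FFs thus have no unique isospin limit, which is why (ii) can be assumed only for primary hadrons.

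For the central values in Tab.~\ref{tab:kernel} we use Eq.~(\ref{eq:k}). The angular averages are polynomial and are done exactly. For the three-pion modes, the remaining integral over $x_0$ has square-root endpoints and is done with the five-point Gauss--Chebyshev rule of the second kind. As a check, this rule gives $\langle x\rangle=0.66667$ for $3\pi^0$, where the exact value is $2/3$. For the radiative mode we use the three-point Gauss--Jacobi rule with weight $(t-4\mu_\pm)^{3/2}(1-t)^3$. Moments of the input FFs are ratios of Beta functions.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|lcccc|}
\hline\hline
 & $n=2$ & $n=3$ & $n=4$ & $n=5$\\
\hline
$[k_{000}]_n$ & 0.3333 & 0.1301 & 0.0571 & 0.0273\\
$[k_0]_n$ & 0.3102 & 0.1098 & 0.0433 & 0.0186\\
$[k_+]_n$ & 0.3449 & 0.1388 & 0.0624 & 0.0304\\
$[k_\gamma]_n$ & 0.391 & 0.185 & 0.100 & 0.058\\
\hline
$[K^T_\eta]_n$ & 0.301 & 0.113 & 0.0472 & 0.0215\\
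\hline\hline
\end{tabular}
\end{center}
\caption{\label{tab:kernel}Moments of the kernels in Eq.~(\ref{eq:Keta}).}
\end{table}

The branching fractions fix the last row to about $1\%$. The dominant error therefore comes from the $\eta$ FFs. Reference~\cite{eta} quotes $15$--$30\%$ for their truncated second moments and assumes equal FFs for the three light flavors. Our estimates of $T_i$ carry at least this relative error. The kernels can be combined unchanged with any newer set.

\section{Results}

We begin with the $\pi^0$ FFs, then turn to the charm quark, and end with the charge symmetry of the light quarks.

\subsection{Parton-To-Neutral-Pion Fragmentation Functions}

For prompt pions in the three-flavor theory, Eq.~(\ref{eq:T}) replaces the first relation in Eq.~(\ref{eq:old}) by
\begin{equation}
\label{eq:pi0}
D_i^{\pi^0}=\tfrac12\big(D_i^{\pi^+}+D_i^{\pi^-}\big)+K^T_\eta\otimes D_i^\eta
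+K^T_{\eta'}\otimes D_i^{\eta'}+\sum_\lambda K^T_{\omega\lambda}\otimes D_i^{\omega\lambda}.
\end{equation}
The last two terms vanish in the isospin limit, but we keep them because the small total widths enhance them.

Table~\ref{tab:res} shows the $\eta$ term. It raises the $\pi^0$ momentum fractions at $Q_0$ from $0.387$, $0.273$ and $0.260$ to
\begin{equation}
N^{\pi^0}_{u+\bar u}=0.410,\qquad N^{\pi^0}_{s+\bar s}=0.296,\qquad N^{\pi^0}_g=0.281 .
\end{equation}
Moments include the poorly constrained region $z<0.1$, but the effect is not confined to it. For $u+\bar u$ at $z=0.1$, $0.2$ and $0.3$, the convolution is about $0.47$, $0.24$ and $0.10$, against $D^{\pi^+}_{u+\bar u}=8.25$, $3.92$ and $2.06$. These are shifts of $5$--$6\%$, several times the level usually expected \cite{review}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|llcccc|}
\hline\hline
flavor & & $n=2$ & $n=3$ & $n=4$ & $n=5$\\
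\hline
$u+\bar u$ & $[D^{\pi^+}]_n$ & 0.387 & 0.1234 & 0.0584 & 0.0342\\
 & $[D^\eta]_n$ & 0.076 & 0.0284 & 0.0167 & 0.0113\\
 & shift (\%) & 5.9 & 2.6 & 1.4 & 0.7\\
\hline
$s+\bar s$ & $[D^{\pi^+}]_n$ & 0.273 & 0.0801 & 0.0314 & 0.0151\\
 & $[D^\eta]_n$ & 0.076 & 0.0284 & 0.0167 & 0.0113\\
 & shift (\%) & 8.4 & 4.0 & 2.5 & 1.6\\
\hline
$g$ & $[D^{\pi^+}]_n$ & 0.260 & 0.0832 & 0.0335 & 0.0155\\
 & $[D^\eta]_n$ & 0.070 & 0.0377 & 0.0211 & 0.0122\\
 & shift (\%) & 8.1 & 5.1 & 3.0 & 1.7\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{tab:res}Moments at $Q_0=1\,{\rm GeV}$ and the relative shift $[K^T_\eta]_n[D^\eta]_n/[D^{\pi^+}]_n$ of the $\pi^0$ FFs.}
\end{table}

For the $\omega$, the angular distributions for $|\lambda|=1$ and $\lambda=0$ are $\frac38(1+\cos^2\theta)$ and $\frac34\sin^2\theta$ in the $\pi^0\gamma$ mode. In the $\pi^+\pi^-$ mode they are $\frac34\sin^2\theta$ and $\frac32\cos^2\theta$. All are even in $\cos\theta$, so Eq.~(\ref{eq:y}) gives $[K^T_{\omega\lambda}]_2=0.035$ for any spin alignment. For the $\eta'$, the argument behind Eq.~(\ref{eq:bound}) gives $-0.15<[K^T_{\eta'}]_2<-0.08$. Cancelling the $\eta$ term would thus require the $\eta'$ to carry twice the momentum of the $\eta$, although its yield at the $Z$ pole is seven times smaller.

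The same counting can be checked against total yields at the $Z$ pole \cite{pdg}. The multiplicities of $\eta$, $\omega$, $\eta'$ and $K_S$ are $1.049$, $1.016$, $0.152$ and $1.025$. They predict
\begin{equation}
\langle n_{\pi^0}\rangle-\tfrac12\langle n_{\pi^+}+n_{\pi^-}\rangle
=0.980+0.069-0.045-0.080=0.92\pm0.08 .
\end{equation}
The measured value is $9.42-\frac12(17.02)=0.91\pm0.33$, while Eq.~(\ref{eq:old}) gives zero. This comparison is only indicative, since it omits pions that come directly from hyperons and heavy hadrons.

The effect is smaller at high $p_T$. Let $\sigma_h$ be the cross section differential in $p_T$ and pseudorapidity. At leading power, a decay channel contributes $B\int dy\,k(y)\,\sigma_H(p_T/y)/y$ per pion. Suppose that $p_T^5\sigma_H$ is non-increasing above the $p_T$ considered, for each helicity. Then this contribution lies between $0$ and $B[k]_5\,\sigma_H(p_T)$. The largest values of $[k]_5$ are $0.235$ for $\omega\to\pi^0\gamma$ and $0.28$ for $\omega\to\pi^+\pi^-$, and $[k]_5\le1/5$ for $\eta'\to\pi^+\pi^-\gamma$. With $R_H=\sigma_H/\sigma_{\pi^0}$, the shift $\delta\sigma$ from the three decay terms in Eq.~(\ref{eq:pi0}) obeys
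\begin{equation}
-0.010R_\eta-0.005R_\omega-0.06R_{\eta'}\le\frac{\delta\sigma}{\sigma_{\pi^0}}\le0.032R_\eta+0.020R_\omega .
\end{equation}
For $R_\eta\simeq0.5$ \cite{phenix}, $R_\omega\le1$ and $R_{\eta'}\le0.3$, the shift lies between $-3\%$ and $+4\%$. A good description of high-$p_T$ $\pi^0$ data with Eq.~(\ref{eq:old}) is therefore compatible with our result.

\subsection{Charm-To-Pion Fragmentation Functions}

By Eq.~(\ref{eq:V}), the asymmetry $V_c=D_c^{\pi^+}-D_{\bar c}^{\pi^+}$ comes entirely from decays. Let $\nu_H=[K^V_H]_1$ be the mean number of $\pi^+$ minus $\pi^-$ per decay. It changes sign for the antiparticle and vanishes for $\eta$, $\eta'$, $\omega$ and $K_S$. Pairing each hadron with its antiparticle gives
\begin{equation}
\label{eq:sum}
[V_c]_1=\sum_H f_H\,\nu_H,\qquad f_H=\big[D_c^H-D_c^{\bar H}\big]_1 .
\end{equation}
The fragmentation fractions $f_H$ do not depend on $Q$, because quark number conservation makes the first moments of the C-odd splitting functions vanish.

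For $D^0$ and $D^+$, decays into baryon pairs are closed, and charge conservation gives
\begin{equation}
\nu_H=e_H+\langle n_{K^-}-n_{K^+}\rangle-\langle n_{\ell^+}-n_{\ell^-}\rangle ,
\end{equation}
with $e_H$ the charge of $H$. The inclusive branching fractions to $K^-$, $K^+$, $e^+$ and $\mu^+$ \cite{pdg} then yield
\begin{align}
\nu_{D^0}&=0+0.547-0.034-0.065-0.068=0.38\pm0.03,\\
\nu_{D^+}&=1+0.257-0.059-0.161-0.176=0.86\pm0.04 .
\end{align}
For the $D_s^+$ the pion yields are measured directly, and $\nu_{D_s}=1.193-0.432=0.76$. The decay $D^{*+}\to D^0\pi^+$ gives $\nu_{D^{*+}}=0.68$. Its isospin partner $D^{*0}\to D^+\pi^-$ is closed and cannot cancel it.

The fractions for $D^0$, $D^+$, $D_s^+$ and $D^{*+}$ are $0.61$, $0.24$, $0.08$ and $0.24$ \cite{frac}. The first two include $D^*$ decays, as Eq.~(\ref{eq:split}) requires. Inserting them in Eq.~(\ref{eq:sum}), we find at every scale above the charm threshold
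\begin{equation}
\int_0^1dz\,\big[D_c^{\pi^+}(z,Q)-D_c^{\pi^-}(z,Q)\big]=(0.66\pm0.02)+0.07\,\nu_B .
\end{equation}
Here $\nu_B$ is the average for charmed baryons, which we have not evaluated. Restoring Eq.~(\ref{eq:old}) would require $\nu_B\simeq-9$. The quoted error does not cover the different fragmentation fractions reported at the LHC \cite{alice}.

The function $V_c$ cancels in charge-summed $e^+e^-$ annihilation. At NLO it also cancels in photon-exchange semi-inclusive deep-inelastic scattering (SIDIS) when the $c$ and $\bar c$ densities are equal. Fits to these data cannot detect it. In charged-current SIDIS, however, it enters at leading order through $s\to c$ and $d\to c$.

\subsection{Charge Symmetry of the Light Quarks}

The $\eta$, $\eta'$ and $\omega$ are isoscalars, so their $u$ and $d$ FFs agree. They are also C eigenstates with C-conserving decays, so $K^V=0$. For prompt pions in the three-flavor theory, Eqs.~(\ref{eq:V}) and (\ref{eq:S}) therefore give $S_d-S_u=V_u+V_d=V_s=0$ up to $O(\epsilon,\alpha_{\rm em})$. This justifies the light-quark relations for charged pions in Eq.~(\ref{eq:old}), and it predicts $N_{d+\bar d}\simeq1$, as found in Ref.~\cite{src}.

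For conventional pions the $K_S$ changes this conclusion. Its FF is the average of those of $K^0$ and $\bar K^0$. These are related to the charged kaon FFs by $u\leftrightarrow d$, apart from $\phi$ decays, which cancel in the difference $d-u$. The $K_S$ term of Eq.~(\ref{eq:S}) is then
\begin{equation}
D^{\pi^+}_{d+\bar d}(z)-D^{\pi^+}_{u+\bar u}(z)=\frac{0.692}{\beta_K}\int_{(1-\beta_K)/2}^{(1+\beta_K)/2}\frac{dy}{y}\,
\Big[D^{K^+}_{u+\bar u}-D^{K^+}_{d+\bar d}\Big]\Big(\frac zy\Big),
\end{equation}
where $\beta_K=\sqrt{1-4M_{\pi^+}^2/M_{K^0}^2}=0.828$ and the FFs vanish for arguments above one. Its second moment at $Q_0$ is $0.346\,(0.0663-0.0118)=0.019$, or $5\%$ of the pion value of $N_{u+\bar u}$. This fixes the sign and the $z$ dependence of the $K_S$ part of the effect estimated in Ref.~\cite{chen}. It also shows that one constant $N_{d+\bar d}$ cannot describe prompt and conventional data at this accuracy.

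\section{Summary}

We have expressed the eleven isospin-forbidden pion FFs through decay kernels and the FFs of long-lived hadrons. The result rests on narrow-width factorization and on approximate isospin symmetry of hadronization, and it can be used at NLO, NNLO or beyond. It confirms the light-quark charge symmetry of prompt pions. It corrects the $\pi^0$ momentum fractions by about $6$--$8\%$ and gives a charm-to-pion charge asymmetry of order one.

A refit with these relations remains to be done. So does the numerical evaluation of $T_c$, $T_b$, $V_b$ and the shape of $V_c$, which requires the inclusive pion spectra of heavy-hadron decays.

\section*{References}
\begin{thebibliography}{99}
\bibitem{src} Hern\'andez-Pinto R J, Epele M, de Florian D, Sassot R and Stratmann M 2016 Global extraction of the parton-to-pion fragmentation functions at NLO accuracy in QCD, arXiv preprint
\bibitem{dss14} de Florian D, Sassot R, Epele M, Hern\'andez-Pinto R J and Stratmann M 2015 {\it Phys. Rev.} D {\bf 91} 014035
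\bibitem{bdssv} Borsa I, Sassot R, de Florian D, Stratmann M and Vogelsang W 2022 {\it Phys. Rev. Lett.} {\bf 129} 012002
\bibitem{map} Abdul Khalek R, Bertone V, Khoudli A and Nocera E R 2022 {\it Phys. Lett.} B {\bf 834} 137456
\bibitem{npcnnlo} Gao J, Shen X, Xing H, Zhao Y and Zhou B 2025 arXiv:2502.17837
\bibitem{haps} Soleymaninia M {\it et al} (HAPS Collaboration) 2026 arXiv:2606.16754
\bibitem{npc0} Gao J, Liu C, Li M, Shen X, Xing H, Zhao Y and Zhou Y 2025 arXiv:2503.21311
\bibitem{review} Borsa I and Stratmann M 2026 arXiv:2610.28207
\bibitem{ff} Field R D and Feynman R P 1978 {\it Nucl. Phys.} B {\bf 136} 1
\bibitem{lp} Lipkin H J and Peshkin M 1972 {\it Phys. Rev. Lett.} {\bf 28} 862
\bibitem{lsp} Llewellyn Smith C H and Pais A 1972 {\it Phys. Rev. Lett.} {\bf 28} 865
\bibitem{lowpt} See, e.g., Production of charm and bottom quarks in $p+p$ collisions at 200 GeV, 2009 arXiv:0903.3504
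\bibitem{chen} Chen K-b, Liang Z-t, Pan Y-l, Song Y-k and Wei S-y 2021 arXiv:2102.00658
\bibitem{babar} Lees J P {\it et al} ({\sc BaBar} Collaboration) 2013 {\it Phys. Rev.} D {\bf 88} 032011
\bibitem{cs} Collins J C and Soper D E 1982 {\it Nucl. Phys.} B {\bf 194} 445
\bibitem{pdg} Workman R L {\it et al} (Particle Data Group) 2022 {\it Prog. Theor. Exp. Phys.} {\bf 2022} 083C01
\bibitem{kloe} Anastasi A {\it et al} ({\sc Kloe}-2 Collaboration) 2016 arXiv:1601.06985
\bibitem{kloeg} Babusci D {\it et al} ({\sc Kloe} Collaboration) 2013 {\it Phys. Lett.} B {\bf 718} 910
\bibitem{eta} Aidala C A, Ellinghaus F, Sassot R, Seele J P and Stratmann M 2011 {\it Phys. Rev.} D {\bf 83} 034002
\bibitem{kaon} de Florian D, Epele M, Hern\'andez-Pinto R J, Sassot R and Stratmann M 2017 {\it Phys. Rev.} D {\bf 95} 094019
\bibitem{frac} Lisovyi M, Verbytskyi A and Zenaiev O 2016 {\it Eur. Phys. J.} C {\bf 76} 397
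\bibitem{phenix} {\sc Phenix} Collaboration 2006 arXiv:nucl-ex/0611006
\bibitem{alice} {\sc Alice} Collaboration 2021 arXiv:2105.06335
\end{thebibliography}

\end{document}
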